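\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Conciseness in soluble groups]{Every word is concise in nilpotent-by-abelian-by-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word $w$ is concise in a class of groups if, for groups in that class, finiteness of the set of $w$-values implies finiteness of the subgroup they generate. We prove that all words are concise in nilpotent-by-abelian-by-nilpotent groups, and in particular in nilpotent-by-metabelian groups. This follows from a theorem about arbitrary groups: if $w(G)$ is torsion-free abelian, then either every normal nilpotent-by-abelian-by-nilpotent subgroup of $G$ is marginal for $w$, or the $w$-values contain a nonconstant polynomial sequence.
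\end{abstract}
\maketitle

\section{Introduction}

For a group-word $w=w(x_1,\dots,x_k)$ and a group $G$, write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the subgroup generated by $G_w$. One calls $w$ concise in a class $\mathcal X$ if $w(G)$ is finite for each $G\in\mathcal X$ with $G_w$ finite. P.~Hall's question whether all words are concise in all groups was answered negatively by Ivanov \cite{ivanov}. The same question for residually finite groups, raised by Jaikin-Zapirain \cite{jaikin} and Segal \cite[p.~15]{segal}, is unsolved.

Positive results are of two kinds. Those of the first kind restrict the word. Multilinear commutators are concise in all groups \cite{wilson}. Detomi, Morigi and Shumyatsky \cite{dms,dms2} proved that various words of Engel type are concise in residually finite groups, and Acciarri and Shumyatsky \cite{as} extended this to $w^q$ and $[w^q,{}_ny]$ for any multilinear commutator $w$.

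Results of the second kind allow all words and restrict the group. Merzlyakov \cite{merz} dealt with linear groups, and Turner-Smith \cite{ts} with groups whose quotients are all residually finite. Combined with theorems of Hall \cite{hall59}, Jategaonkar \cite{jat} and Roseblade \cite{rose}, the latter result covers abelian-by-polycyclic groups. This approach already fails for centre-by-metabelian groups, since a two-generator group of that type can have any countable abelian group as its centre \cite{hall54}.

Our main result is of the second kind. We denote by $\mathfrak{NAN}$ the class of nilpotent-by-abelian-by-nilpotent groups. Thus $G\in\mathfrak{NAN}$ if and only if
\begin{equation}\label{law}
\gamma_{a+1}\bigl(\gamma_{b+1}(G)'\bigr)=1
\end{equation}
for some positive integers $a$ and $b$.

\begin{theorem}\label{ta}
Every word is concise in the class $\mathfrak{NAN}$. More generally, every word is concise in the class of groups $G=CB$, where $C$ is normal in $G$ and both subgroups $C$ and $B$ belong to $\mathfrak{NAN}$.
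\end{theorem}

The class $\mathfrak{NAN}$ contains all nilpotent-by-metabelian groups and all metabelian-by-nilpotent groups. No residual property is assumed.

A normal subgroup $C$ of $G$ is marginal for $w$ if $w(g_1,\dots,g_k)$ depends only on the cosets $g_1C,\dots,g_kC$. A sequence $(z_s)_{s\in\Z}$ in an abelian group is polynomial if one of its iterated differences vanishes. In a torsion-free group a nonconstant polynomial sequence takes infinitely many values. Theorem \ref{ta} is deduced from the next result, in which $G$ need not be soluble.

\begin{theorem}\label{tb}
Let $w$ be a word and $G$ a group such that $w(G)$ is torsion-free abelian. Let $C\in\mathfrak{NAN}$ be a normal subgroup of $G$. Then either $C$ is marginal for $w$, or there are $g_1,\dots,g_k\in G$, $h\in C$ and $i\leq k$ such that
$$s\mapsto w(g_1,\dots,g_ih^s,\dots,g_k)$$
is a nonconstant polynomial sequence.
\end{theorem}

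There is also a quantitative form of Theorem \ref{ta}.

\begin{theorem}\label{tc}
If $G$ satisfies \eqref{law} and $|G_w|\leq m$, then the order of $w(G)$ is bounded in terms of $w,a,b$ and $m$ only.
\end{theorem}

We do not settle the problem for all residually finite groups, nor for all soluble groups. The proof turns a question about words in $G$ into a linear question about the group algebras of direct powers of $G/P$, where $P$ is a nilpotent normal subgroup. We can answer the linear question when $G/P$ is abelian-by-nilpotent. These group algebras are not Noetherian, and most of the work goes into finding a substitute for the Artin--Rees lemma. The following question remains.
\bigskip

{\it Is every word concise in the class of soluble groups?}
\bigskip

Several ideas come from other areas. The elimination of exponentials in Proposition \ref{abelian} is the classical one for functional equations of Fr\'echet type (see \cite{szek}). The induction in Proposition \ref{metab} is the PET induction of Bergelson and Leibman \cite{berg,leib}. Lemma \ref{fox} was suggested by Milnor's join construction of universal bundles.

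Section 2 describes the Noetherian rings that we use, and Section 3 contains the preliminary lemmas. The linear question is treated for abelian groups in Section 4. Section 5 extends this to abelian-by-nilpotent groups and applies it to relation modules. The theorems are proved in Section 6.

\section{On nilpotent groups and the Artin--Rees property}

Throughout the article $\eps$ denotes augmentation and tensor products are taken over $\Q$. Modules are right modules unless otherwise stated.

An ideal $I$ of a Noetherian ring is polycentral if it has a finite sequence of generators each of which is central modulo the previous ones. We use two standard facts about such ideals \cite[\S4.2]{mr}. First, $I$ has the Artin--Rees property: for a finitely generated module $Y$, a submodule $Y'$ and $m\geq1$, there is $l$ such that $Y'\cap YI^l\leq Y'I^m$. Second, $1+I$ is an Ore set, and in the corresponding localization $I$ generates an ideal contained in the Jacobson radical.

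Let $H$ be a finitely generated torsion-free nilpotent group. Then $\Q H$ is a Noetherian domain whose augmentation ideal $\Delta$ is polycentral. The localization $\OO$ of $\Q H$ at $1+\Delta$ is a Noetherian local ring with residue field $\Q$. We denote its maximal ideal by $\m$, and the group of units $1+\m$ by $S$.

\begin{lemma}\label{noeth}
If $D_0$ is a finitely generated abelian group, then the ring $\OO^{\otimes n}\otimes\Q D_0$ is Noetherian and its augmentation ideal has the Artin--Rees property.
\end{lemma}
\begin{proof}
The ring is obtained from $\Q[H^n\times D_0]$ by $n$ successive Ore localizations, so it is Noetherian. Its augmentation ideal is generated by elements $h-1$, where $h$ runs through generators of the factors of a central series of $H^n\times D_0$. Hence it is polycentral.
\end{proof}

Now let $\tau$ be an automorphism of $H$ such that $H\rtimes\langle\tau\rangle$ is nilpotent. It extends to $\OO$. A finitely generated $\OO$-module $V$ with a semilinear action of $\langle\tau\rangle$ will be called \emph{regular} if $\tau$ is unipotent on $V/V\m^l$ for every $l$.

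\begin{lemma}\label{regular}
The module $\OO$ is regular. Finite direct sums and $\tau$-invariant subquotients of regular modules are regular. If $V$ is regular and $u\in V$, then there is $d$ such that
$$\sum_{s\in I}\tau^s(u)\OO=\sum_{s\in\Z}\tau^s(u)\OO$$
for every set $I$ of $d$ integers.
\end{lemma}
\begin{proof}
Each factor $\m^i/\m^{i+1}$ is an image of a tensor power of $(H/H')\otimes\Q$, so $\OO$ is regular. The claim about submodules follows from the Artin--Rees property, and the claims about sums and quotients are obvious.

Let $U=\sum_{s\in\Z}\tau^s(u)\OO$. Since $U$ is regular, the sequence $\tau^s(u)+U\m$ is polynomial in $s$, of degree less than $d$ say. Any $d$ of its terms span $U/U\m$, and Nakayama's lemma applies.
\end{proof}

\section{Preliminaries}

Let $E$ be a monoid acting by endomorphisms on a group $\Gamma$. Suppose that we are given a homomorphism $\deg\colon E\to\Z$ and an invertible element $\tau\in E$ of degree $1$. Let $E_0$ be the set of elements of degree $0$.

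An \emph{equivariant module} is a $\Q\Gamma$-module $X$ with a linear action of $E$ such that $\varphi(\xi g)=\varphi(\xi)\varphi(g)$. It is \emph{trivial} if both $\Gamma$ and $E_0$ act trivially. An \emph{operator} is a finite expression
$$\theta(\xi)=\sum_i\varphi_i(\xi)q_i,\qquad \varphi_i\in E,\quad q_i\in\Q\Gamma,$$
and its \emph{symbol} is $\sum_i\eps(q_i)t^{\deg\varphi_i}\in\Q[t,t^{-1}]$. Symbols multiply under composition. An operator is \emph{admissible} if its symbol is $(t-1)^n$ for some $n\geq0$. We say that $X$ is \emph{tame} if each of its elements is annihilated by an admissible operator.

For $\xi\in X$ let $X_\xi$ be the set of all $\theta(\xi)$, where $\theta$ has symbol $0$. This is an equivariant submodule, and the image of $\xi$ generates a trivial submodule of $X/X_\xi$. The following lemma is immediate from the definitions.

\begin{lemma}\label{tame}
Subquotients, extensions and finite sums of tame modules are tame. An element $\xi$ is annihilated by an admissible operator if and only if its image in $X/X_\xi$ is. Consequently, $X$ is tame if and only if $\tau$ is locally unipotent on every trivial subquotient of $X$.
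\end{lemma}

If $\Gamma_1\to\Gamma$ is an $E$-equivariant epimorphism, then a module is tame over $\Gamma$ if and only if it is tame over $\Gamma_1$. We use this without further mention.

For an additive group $V$ we write $[v]$ for the basis elements of its group algebra $\Q[V]$. If $A\leq V$, then $J(A)$ is the ideal generated by all $1-[a]$ with $a\in A$.

\begin{lemma}\label{ideals}
Let $A,A_1,\dots,A_d$ be subgroups of a torsion-free abelian group $V$.
\begin{enumerate}
\item The ideal $J(A)^m$ is generated by the elements $(1-[a])^m$ with $a\in A$.
\item We have $J(A_1)^d\cap\dots\cap J(A_d)^d\leq J(A_1)\cdots J(A_d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $V$ is finitely generated. It suffices to check the statements in the completion of $\C[V]$ at each character $\chi$ of $V$. This completion is a power series ring, in which $[v]=\chi(v)\exp v$.

If $\chi$ is nontrivial on $A$, both ideals in (1) become the unit ideal. Otherwise $1-[a]$ is a unit multiple of the linear form $a$. Then (1) holds because the $m$th powers of elements of $A$ span the $m$th symmetric power of $A\otimes\C$.

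For (2) we discard the unit ideals and use the formula of Conca and Herzog \cite[Lemma 3.2]{ch}. It says that ideals $I_1,\dots,I_d$ generated by linear forms in a polynomial ring satisfy $I_1\cdots I_d=\bigcap_\Sigma(\sum_{i\in\Sigma}I_i)^{|\Sigma|}$, where $\Sigma$ runs over the nonempty sets of indices. By flatness it also holds in the power series ring.
\end{proof}

Next, let $\A$ be a $\Q$-algebra with augmentation ideal $\mathfrak a$. Let $W$ be an $\A$-module and $\Lambda$ a commutative $\Q$-algebra. Set
$$Y=W^{\otimes n}\otimes\Lambda,\qquad \hat Y=(W^{\oplus n})^{\otimes n}\otimes\Lambda,\qquad \hat\A=\A^{\otimes n}\otimes\Lambda.$$
We embed $Y$ in the $\hat\A$-module $\hat Y$ by placing the $i$th tensor factor in the $i$th copy of $W$ and then summing over all permutations of the factors. The embedding commutes with the elements $\rho^{\otimes n}$, where $\rho\in\A$. Call a $\Lambda$-submodule of $Y$ \emph{stable} if it is invariant under $\rho^{\otimes n}$ for all $\rho\in1+\mathfrak a$.

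\begin{lemma}\label{sym}
Let $Y''\leq Y'$ be stable submodules of $Y$.
\begin{enumerate}
\item We have $Y'\hat\A\cap Y=Y'$. In particular, $Y'/Y''$ embeds in $Y'\hat\A/Y''\hat\A$.
\item If $\rho^{\otimes n}$ acts trivially on $Y'/Y''$ for all $\rho\in1+\mathfrak a$, then $Y'\hat\A/Y''\hat\A$ is annihilated by a power of the augmentation ideal of $\A^{\otimes n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The symmetric tensors in $\A^{\otimes n}$ are spanned by the elements $\rho^{\otimes n}$ with $\rho\in1+\mathfrak a$. The symmetric group fixes $Y$ pointwise, so (1) follows by averaging.

Under the hypothesis of (2), a symmetric tensor of augmentation $0$ maps $Y'$ into $Y''$. For $a\in\mathfrak a$ let $a_i\in\A^{\otimes n}$ have $a$ in position $i$ and $1$ elsewhere. The $a_i$ commute, and each is a root of $\prod_j(X-a_j)$. The nonleading coefficients of this polynomial are symmetric tensors of augmentation $0$. Hence $Y'a_i^n\leq Y''\hat\A$.

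The span $I$ of the $n$th powers of elements of $\mathfrak a$ is an ideal of $\mathfrak a$. Indeed, take $a,b\in\mathfrak a$ and put $t_i=a^iba^{n-i}$ and $t=t_1+\dots+t_{n-1}$. Consider the coefficient of $\lambda$ in $(a+\lambda ab)^n$ and in $(a+\lambda ba)^n$, and the coefficient of $\lambda\mu$ in $(a+\lambda b+\mu a^2)^n$. They are
$$t+t_n,\qquad t+t_0,\qquad (n-2)t+(n-1)(t_0+t_n).$$
All three lie in $I$, and therefore $t_0,t_n\in I$.

By the Nagata--Higman theorem \cite{higman}, a $\Q$-algebra satisfying $x^n=0$ is nilpotent. So $\mathfrak a^l\leq I$ for some $l$. Thus $\mathfrak a^l$, placed in any one position, maps $Y'$ into $Y''\hat\A$. It follows that the $nl$th power of the augmentation ideal of $\A^{\otimes n}$ annihilates the quotient.
\end{proof}

Finally we recall some Fox calculus \cite{fox}. Let $B$ be a normal subgroup of a free group $F$. Put $\bar F=F/B$, and let $P$ be the free left $\Z\bar F$-module with basis elements $e_x$ indexed by the free generators $x$ of $F$. Define $\partial\colon F\to P$ by $\partial x=e_x$ and $\partial(uv)=\partial u+\bar u\,\partial v$, and write $\partial u=\sum_xu_xe_x$.

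The homomorphism $d\colon P\to\Z\bar F$ with $de_x=\bar x-1$ satisfies $d\partial u=\bar u-1$. By Magnus' theorem $\partial$ identifies $B/B'$ with $\ker d$. Hence any $z\in P$ with $dz=g-1$, where $g\in\bar F$, equals $\partial u$ for some $u$ with $\bar u=g$. If an endomorphism $\varphi$ preserves $B$, then $\partial\varphi(u)=\sum_x\varphi(u_x)\partial\varphi(x)$.

Let $\bar F$ act on $\Z[\bar F^2]$ by left multiplication in both coordinates. For $u\in F$ set
$$\tilde u=\sum_xu_x\bigl((\bar x,1)-(1,1)\bigr)\in\Z[\bar F^2].$$
For each $g\in\bar F$ choose $p(g)\in P$ with $dp(g)=g-1$. Define additive maps $\pi,\pi_0\colon\Z[\bar F^2]\to P$ by
$$\pi(g,h)=h\,p(h^{-1}g),\qquad \pi_0(g,h)=p(g).$$
Note that $\pi$ commutes with the left action of $\bar F$ and that $d\pi(g,h)=g-h$.

\begin{lemma}\label{fox}
Let $\varphi$ be an endomorphism of $F$ preserving $B$, and let $\rho\in\Z[\bar F^2]$ have augmentation $1$. There is an endomorphism $\psi$, congruent to $\varphi$ modulo $B$, such that
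$$\partial\psi(u)=\pi\bigl(\varphi(\tilde u)\rho\bigr)+\bigl(1-\varphi(\bar u)\bigr)\pi_0(\rho)\qquad\text{for all }u\in F.$$
\end{lemma}
\begin{proof}
For a free generator $x$, let $z_x$ be the right-hand side with $u=x$, and put $f=\varphi(\bar x)$. If $\rho=(g,h)$, then
$$dz_x=(fg-h)-(g-h)+(1-f)(g-1)=f-1.$$
By linearity $dz_x=f-1$ whenever $\eps(\rho)=1$. So we can choose $\psi(x)$, with image $f$ in $\bar F$, such that $\partial\psi(x)=z_x$. Then $\partial\psi(u)=\sum_x\varphi(u_x)z_x$, and the formula follows from $\sum_xu_x(\bar x-1)=\bar u-1$.
\end{proof}

\section{Group algebras of abelian groups}

We keep the notation of Section 2. In this section $E=S\rtimes\langle\tau\rangle$ and $E_0=S$. The group $E$ acts on every regular module by the maps $v\mapsto\tau^s(v)\rho$, where $s\in\Z$ and $\rho\in S$, and this map has degree $s$. It acts diagonally on tensor products and naturally on group algebras. We write $y^\rho$ for the image of $y$ under $\rho\in S$.

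\begin{lemma}\label{base}
Let $W$ be regular. Let $D_0$ be a finitely generated torsion-free abelian group on which $S$ acts trivially and $\tau$ acts unipotently. Then $Y=W^{\otimes n}\otimes\Q[D_0]$ is tame over $D_0$, and its stable submodules satisfy the maximal condition.
\end{lemma}
\begin{proof}
Apply Lemma \ref{sym} with $\A=\OO$ and $\Lambda=\Q[D_0]$. By Lemma \ref{noeth} the $\hat\A$-module $\hat Y$ is Noetherian, so Lemma \ref{sym}(1) gives the maximal condition.

Let $Y'/Y''$ be a trivial subquotient of $Y$, and let $\mathfrak b$ be the augmentation ideal of $\hat\A$. By Lemma \ref{sym}, $Y'/Y''$ embeds in $Y'\hat\A/Y''\hat\A$, and the latter is annihilated by a power of $\mathfrak b$. By the Artin--Rees property it is a subquotient of $\hat Y/\hat Y\mathfrak b^l$ for some $l$. This in turn is an image of
$$(W^{\oplus n}/W^{\oplus n}\m^l)^{\otimes n}\otimes\Q[D_0]/J(D_0)^l,$$
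on which $\tau$ is unipotent. Now use Lemma \ref{tame}.
\end{proof}

\begin{proposition}\label{abelian}
If $V$ and $W$ are regular modules and $n\geq1$, then $X=W^{\otimes n}\otimes\Q[V]$ is tame over the additive group $V$.
\end{proposition}
\begin{proof}
We use Noetherian induction on $V\m$. Thus we may assume that the proposition holds, for all $W$ and $n$, for every regular module $V_1$ such that $V_1\m\cong V\m/A$ with $A$ a nonzero $\tau$-invariant submodule.

Let $D=\{v\in V\mid v\m=0\}$. This is a finite-dimensional space on which $S$ acts trivially and $\tau$ acts unipotently. Take $\xi\in X$ and write
$$\xi=y_1[v_1]+\dots+y_r[v_r],$$
where the $v_\beta$ are distinct modulo $D$ and $y_\beta\in W^{\otimes n}\otimes\Q[D]$. There is a finitely generated $\tau$-invariant subgroup $D_0\leq D$ such that every $y_\beta$ lies in $W^{\otimes n}\otimes\Q[D_0]$.

If $r=1$, then $\xi[-v_1]=y_1$ is annihilated by an admissible operator, by Lemma \ref{base}. So assume that $r\geq2$. Let $Y_\beta$ be the $\Q[D]$-span of all elements $(\tau^sy_\beta)^\rho$. By Lemma \ref{tame} it suffices to show that each $Y_\beta$ generates a tame submodule of $X/X_\xi$. By symmetry we consider only $\beta=r$. Put $e=r-1$, $y=y_r$ and $u_i=v_i-v_r$ for $i\leq e$. Then $u_i\m\neq0$.

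\smallskip
\emph{Step 1. For all $s\in\Z$ and $\rho\in S$ we have}
\begin{equation}\label{pure}
(\tau^sy)^\rho\prod_{i=1}^eJ_{i,s}^{\,2n+1}\leq X_\xi,\qquad\text{where }J_{i,s}=J(\tau^s(u_i)\m).
\end{equation}

Since $X_\xi$ is $\tau$-invariant, we may take $s=0$. Consider the following functions from the additive group $\m$ to $X$:
$$f_\beta(\sigma)=(y_\beta[v_\beta])^{1+\sigma}=y_\beta^{1+\sigma}[v_\beta][v_\beta\sigma],\qquad f(\sigma)=\sum_\beta f_\beta(\sigma)=\xi^{1+\sigma}.$$
Let $T_\sigma$ denote translation of the argument by $\sigma$. Translations commute with each other and with multiplication by $\Q[V]$. The function $y_\beta^{1+\sigma}$ is polynomial in $\sigma$ of degree at most $n$. Hence $(T_\sigma-[v_\beta\sigma])^{n+1}$ annihilates $f_\beta$ for every $\sigma$.

Choose arbitrary $\sigma_1,\dots,\sigma_e\in\m$, and set
$$P_i=T_{\sigma_i}-[v_i\sigma_i],\qquad P_i'=T_{\sigma_i}-[v_r\sigma_i].$$
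By the binomial theorem, $(P_i-P_i')^{2n+1}=U_iP_i^{n+1}+U_i'P_i'^{\,n+1}$ for some polynomials $U_i,U_i'$ in $P_i$ and $P_i'$. The product $\prod_iU_iP_i^{n+1}$ annihilates $f_1,\dots,f_e$. On $f_r$ it acts as multiplication by $\prod_i([v_r\sigma_i]-[v_i\sigma_i])^{2n+1}$.

On the other hand, $P_1f$ takes values in $X_\xi$. Therefore so does the result of applying the whole product to $f$. Cancelling units, we obtain
$$y^\rho\prod_{i=1}^e(1-[u_i\sigma_i])^{2n+1}\in X_\xi\qquad\text{for all }\rho\in S.$$
Now \eqref{pure} follows from Lemma \ref{ideals}(1).

\smallskip
\emph{Step 2. Let $A_i=\sum_{s\in\Z}\tau^s(u_i)\m$. Some power of $J(A_1)\cdots J(A_e)$ maps $Y_r$ into $X_\xi$.}

By Lemma \ref{regular} there is $d$ such that $\sum_{s\in\Sigma}J_{i,s}=J(A_i)$ for all $i$ and all sets $\Sigma$ of $d$ integers. By the maximal condition in Lemma \ref{base}, $Y_r$ is spanned over $\Q[D]$ by the elements $(\tau^sy)^\rho$ with $s$ in some finite interval. Applying powers of $\tau$, we see that any interval of the same length will do. Choose $ed$ pairwise disjoint intervals $I_1,\dots,I_{ed}$ of that length. By \eqref{pure}, each ideal
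$$Q_l=\prod_{s\in I_l}\prod_{i=1}^eJ_{i,s}^{\,2n+1}$$
maps $Y_r$ into $X_\xi$. So it is enough to show that $\sum_lQ_l$ contains a power of $J(A_1)\cdots J(A_e)$.

For a moment regard the $J_{i,s}$ as commuting indeterminates, so that the $Q_l$ are monomials. Let $\mathfrak c$ be the product of the ideals $(J_{i,s}\mid s\in\Sigma)$, taken over all $i$ and all $d$-element subsets $\Sigma$ of $\bigcup_lI_l$. A prime ideal containing all the $Q_l$ contains, for each $l$, an indeterminate $J_{i,s}$ with $s\in I_l$. At least $d$ of these have the same index $i$, so the prime contains $\mathfrak c$.

Hence some power of $\mathfrak c$ lies in the ideal generated by the $Q_l$. This means that each monomial generator of that power is divisible by some $Q_l$. Substituting the ideals $J_{i,s}$ back gives the claim.

\smallskip
\emph{Step 3. Conclusion.}

By Step 2 and Lemma \ref{ideals}(2), there is $m$ such that $I=\bigcap_iJ(A_i)^m$ maps $Y_r$ into $X_\xi$. So the submodule of $X/X_\xi$ generated by $Y_r$ is an image of $Y_r\otimes\Q[V]/I$. We view this tensor product as an equivariant module over $D\oplus V$, and let $D\oplus V$ act on $X$ through the sum map onto $V$.

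The tensor product embeds in $\bigoplus_iY_r\otimes\Q[V]/J(A_i)^m$. The summand corresponding to $A=A_i$ has a finite filtration whose factors are images of the modules
$$Y_r\otimes A^{\otimes j}\otimes\Q[V/A]\ \leq\ (W\oplus A)^{\otimes(n+j)}\otimes\Q[D\oplus V/A].$$
Here $A$ is a nonzero $\tau$-invariant submodule of $V\m$, and $(D\oplus V/A)\m\cong V\m/A$. These modules are tame by induction, and Lemma \ref{tame} completes the proof.
\end{proof}

For the application to groups we must remove the denominators.

\begin{proposition}\label{integral}
Let $L=(\Z H)^m$, with $\tau$ acting on each coordinate, and let $v_1,\dots,v_r\in L$. There are finitely many $s_i\in\Z$, $q_i\in\Q[L]$ and $\rho_i\in\Z H$ with $\eps(\rho_i)=1$ such that, for some $n$,
\begin{equation}\label{syz}
\sum_i\eps(q_i)t^{s_i}=(t-1)^n\quad\text{and}\quad\sum_i[\tau^{s_i}(v_a)\rho_i]\,q_i=0\quad\text{for all }a.
\end{equation}
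\end{proposition}
\begin{proof}
Apply Proposition \ref{abelian} with $V=\OO^m$ and the trivial module $W=\Q^r$ to the element $([v_1],\dots,[v_r])$. We obtain \eqref{syz} with $\rho_i\in S$ and $q_i\in\Q[V]$. Now apply the map $[v]\mapsto[v\rho]$, where $\rho\in1+\Delta$ is a suitable common right denominator. We may then assume that $\rho_i\in\Q H$ and $q_i\in\Q[L\otimes\Q]$.

Choose a positive integer $N$ such that $\rho_i=1+\sigma_i/N$ with $\sigma_i\in\Z H$, and such that the supports of the $q_i$ lie in $N^{-1}L$. Let $L_0\leq L$ be a finitely generated subgroup containing all $\tau^{s_i}(v_a)$ and all $\tau^{s_i}(v_a)\sigma_i$, and such that $N^{-1}L_0$ contains those supports. For $z\in\Q$ put
$$\xi_i(z)=\bigl([\tau^{s_i}(v_a)(1+z\sigma_i)]\bigr)_{a\leq r},\qquad\eta=\sum_i\eps(q_i)\xi_i(0).$$
Let $Z\leq\Q[L_0]^r$ be the submodule generated by all $\xi_i(z)-\xi_i(0)$ with $z\in\Z$, and all $\xi_i(0)(1-[v])$ with $v\in L_0$. It suffices to prove that $\eta\in Z$. Indeed, an expression of $\eta$ in these generators is a relation \eqref{syz} of the required kind.

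Let $\mathcal B$ be the completion of $\Q[L_0]$ at its augmentation ideal, and let $\mathfrak n$ be its maximal ideal. The ring $\mathcal B$ contains $[v]=\exp v$ for every $v\in L_0\otimes\Q$. Modulo any power of $\mathfrak n$, the function $\xi_i(z)$ is polynomial in $z$. Hence $\xi_i(1/N)-\xi_i(0)\in Z\mathcal B+\mathfrak n^l\mathcal B^r$ for all $l$. By Krull's intersection theorem this difference lies in $Z\mathcal B$.

Since $\sum_i\xi_i(1/N)q_i=0$, it follows that $\eta\in Z\mathcal B$. The completion is faithfully flat over the localization, so $\eta q\in Z$ for some $q\in\Q[L_0]$ with $\eps(q)=1$. Also $\eta(1-q)\in Z$. Thus $\eta\in Z$.
\end{proof}

\section{Abelian-by-nilpotent groups and relation modules}

Throughout this section $F$ is a free group with a basis containing two distinct elements $x$ and $x'$. We fix a normal subgroup $F_0$ containing $x^{-1}x'$, and a word $c\in F_0$ that does not involve $x$. Let $\tau$ be the automorphism that sends $x$ to $xc$ and fixes the other free generators. Fix $b\geq1$ and put
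$$N=\gamma_{b+1}(F_0),\quad R=N',\quad T=F/N,\quad T_0=F_0/N,\quad K=F/R,\quad M=N/R.$$

\begin{lemma}\label{transv}
If a normal subgroup $B$ of $F$ contains $c$, then $\tau$ acts trivially on $F/B$ and unipotently on each $\gamma_n(B)/\gamma_{n+1}(B)$.
\end{lemma}
\begin{proof}
The first claim is obvious. For $u\in B$ the chain rule gives $\partial\tau(u)=\partial u+u_x\bar x\,\partial c$. Since $c_x=0$, we get $(\tau-1)^2=0$ on $B/B'$. The other factors are images of tensor powers of $B/B'$.
\end{proof}

In particular, $T_0\rtimes\langle\tau\rangle$ is nilpotent. The group $T_0$ is torsion-free, being free nilpotent. Replacing $x$ by $x'$ in any word gives a word that is fixed by $\tau$ and lies in the same coset of $F_0$. Hence
\begin{equation}\label{fix}
T=C_T(\tau)\,T_0.
\end{equation}

For $B\in\{N,R\}$ let $E(B)$ be the monoid of pairs $(\varphi,s)$, where $s\in\Z$ and $\varphi$ is an endomorphism of $F$ congruent to $\tau^s$ modulo $B$. The degree of the pair is $s$, and we usually denote the pair by $\varphi$. These endomorphisms act trivially on $F/F_0$. They preserve $F_0$, and therefore all its verbal subgroups. They act coordinatewise on $K^j$ and $T^j$.

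\begin{lemma}\label{easy}
If $c\in N$, then $\Q[K^j]$ is tame with respect to $E(R)$.
\end{lemma}
\begin{proof}
For $g\in K^j$ we have $\tau(g)=gd_g$, where the coordinates of $d_g$ are products of conjugates of $c^{\pm1}$ in the abelian group $M$. Since $\tau$ fixes $c$ and acts trivially on $T$, it fixes $d_g$. So the admissible operators $\theta_g(\xi)=\tau(\xi)-\xi d_g$ commute, and $\theta_g(g)=0$. Any element of $\Q[K^j]$ is annihilated by the product of the $\theta_g$ over its support.
\end{proof}

In the next two statements the monoid is $E(N)$, and $c\in F_0$ is arbitrary.

\begin{lemma}\label{class}
Let $g_1,\dots,g_r$ be elements of $K^j$ whose images in $T^j$ are fixed by $\tau$. There is an admissible operator with coefficients in $\Q[M^j]$ that annihilates all the $g_a$.
\end{lemma}
\begin{proof}
We use Fox calculus with $B=N$, so that $M$ is identified with $\ker d\leq P$. Represent $g_a$ by words $u_{a1},\dots,u_{aj}$. Given $s\in\Z$ and $\rho\in\Z[T^2]$ with $\eps(\rho)=1$, let $\psi_{s,\rho}\in E(N)$ be the endomorphism of degree $s$ obtained from Lemma \ref{fox} with $\varphi=\tau^s$.

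If $u=u_{al}$, then $\tau^s(\bar u)=\bar u$. So $u^{-1}\psi_{s,\rho}(u)\in N$, and the corresponding element of $M$ is
\begin{equation}\label{exponent}
\bar u^{-1}\Bigl(\pi\bigl(\tau^s(\tilde u)\rho\bigr)+(1-\bar u)\pi_0(\rho)-\eps(\rho)\,\partial u\Bigr).
\end{equation}
This is an additive function of the pair $(\tau^s(\tilde u)\rho,\rho)$.

By \eqref{fix}, each element in the support of some $\tilde u_{al}$ has the form $fh$, where $f\in T^2$ is fixed by $\tau$ and $h\in T_0^2$. Let $H$ be generated by the $\langle\tau\rangle$-orbits of these finitely many elements $h$. It is a subgroup of a finitely generated nilpotent subgroup of $T_0^2\rtimes\langle\tau\rangle$. So $H$ and $\tau$ satisfy the assumptions of Section 2.

For each $a$ choose a free $\Z H$-module $L_a$ of finite rank, with $\tau$ acting on coordinates, together with $v_a\in L_a$ and a $\tau$-equivariant $\Z H$-homomorphism
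$$L_a\to\Z[T^2]^{j+1},\qquad v_a\mapsto(\tilde u_{a1},\dots,\tilde u_{aj},1).$$
This is possible because the elements $f$ are fixed by $\tau$. Put $L=\bigoplus_aL_a$. By \eqref{exponent} there is an additive map $\lambda\colon L\to P^j$ such that
$$\psi_{s,\rho}(g_a)=g_a\,\lambda\bigl(\tau^s(v_a)\rho\bigr)$$
for all $a$, all $s$, and all $\rho\in\Z H$ of augmentation $1$.

The group $P/M$ embeds in $\Z T$, so it is free abelian and $M$ is a direct summand of $P$. Composing with a projection, we may assume that $\lambda$ takes values in $M^j$. Now apply $\lambda$ to the relation \eqref{syz} of Proposition \ref{integral}. It follows that the admissible operator $\xi\mapsto\sum_i\psi_{s_i,\rho_i}(\xi)\lambda(q_i)$ annihilates each $g_a$.
\end{proof}

\begin{proposition}\label{metab}
The modules $\Q[K^j]$ and $\Q[T^j]$ are tame with respect to $E(N)$.
\end{proposition}
\begin{proof}
The second module is an image of the first, so we consider $\Q[K^j]$. Let $Z_i$ be the intersection of $T_0^j$ with the $i$th term of the upper central series of $T_0^j\rtimes\langle\tau\rangle$. Let $H_0$ be the centralizer of $\tau$ in $T^j$. It normalizes each $Z_i$. By \eqref{fix}, the subgroups $H_i=H_0Z_i$ form a $\tau$-invariant chain
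$$H_0\leq H_1\leq\dots\leq H_m=T^j.$$
If $i\geq1$ and $g=fz$ with $f\in H_0$ and $z\in Z_i$, then $\tau(g)g^{-1}=f\tau(z)z^{-1}f^{-1}\in Z_{i-1}$. Hence
\begin{equation}\label{coset}
H_{i-1}\tau(g)=H_{i-1}g\qquad\text{for all }g\in H_i.
\end{equation}

For $\xi\in\Q[K^j]$ let $\Sigma$ be the image in $T^j$ of its support. For $i\geq1$ let $n_i$ be the number of cosets $H_{i-1}g$ with $g\in\Sigma\cap(H_i\setminus H_{i-1})$. We use induction on the weight $(n_m,\dots,n_1)$, ordered lexicographically.

By Lemma \ref{class} there is an admissible operator, with coefficients in $\Q[M^j]$, that annihilates the part of $\xi$ lying over $H_0$. It sends a term lying over $g$ to a sum of terms lying over elements $\tau^s(g)$. By \eqref{coset} it does not increase any $n_i$. So we may assume that $\Sigma\cap H_0$ is empty.

If now $\xi\neq0$, let $i$ be minimal such that $\Sigma$ meets $H_i$, and choose $g\in\Sigma\cap H_i$. Multiply $\xi$ on the right by a preimage of $g^{-1}$. This is an admissible operator. For $l>i$ it permutes the right cosets of $H_{l-1}$ in $H_l$ and fixes $H_{l-1}$, so $n_l$ is unchanged. It also permutes the right cosets of $H_{i-1}$ in $H_i$, and sends $H_{i-1}g$ to $H_{i-1}$. So $n_i$ decreases by one. The weight has decreased, and the result follows.
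\end{proof}

The next proposition connects tameness with words.

\begin{proposition}\label{tensor}
Let $B\leq B_1$ be members of $\{N,R\}$, and put $\bar F=F/B$ and $E=E(B_1)$. Suppose that $\Q[\bar F^j]$ is tame with respect to $E$ for all $j$. Let $U_1/U_0$ be an $E$-invariant subquotient of $((B/B')\otimes\Q)^{\otimes n}$ on which $E_0$ acts trivially. Then $\tau$ is locally unipotent on $U_1/U_0$.
\end{proposition}
\begin{proof}
Take $\beta\in U_1$. Write it as a linear combination of tensors $u_1\otimes\dots\otimes u_n$ with $u_i\in B$. Let $\tilde\beta$ be the corresponding combination of the tensors $\tilde u_1\otimes\dots\otimes\tilde u_n$. It lies in $\A^{\otimes n}$, where $\A=\Q[\bar F^2]$. Let $Y'$ be the span of all $\varphi(\tilde\beta)\rho^{\otimes n}$, where $\varphi\in E$ and $\rho\in\Z[\bar F^2]$ has augmentation $1$.

The last term in Lemma \ref{fox} vanishes for $u\in B$. Hence
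$$\pi^{\otimes n}\bigl(\varphi(\tilde\beta)\rho^{\otimes n}\bigr)=\psi(\beta)$$
for some $\psi\in E$ of the same degree as $\varphi$. So $\pi^{\otimes n}$ induces a linear map $\mu\colon Y'\to U_1/U_0$ with
$$\mu\bigl(\varphi(\tilde\beta)\rho^{\otimes n}\bigr)=\tau^{\deg\varphi}(\beta)+U_0.$$

Let $Y''=\ker\mu$. The formula shows that $Y'$ and $Y''$ are $E$-invariant and that $\mu$ is $E$-equivariant. It also shows that, for integral $\rho$ of augmentation $1$, the element $\rho^{\otimes n}$ preserves $Y'$ and acts trivially on $Y'/Y''$. Since $\rho^{\otimes n}$ depends polynomially on $\rho$, the same holds for all $\rho\in\A$ of augmentation $1$.

Apply Lemma \ref{sym} with $W=\A$ and $\Lambda=\Q$. Then $\hat Y$ is a finite direct sum of copies of $\hat\A=\Q[\bar F^{2n}]$, with $E$ acting on each copy. So $\hat Y$ is tame, and so is $Z=Y'\hat\A/Y''\hat\A$. By Lemma \ref{sym}, $Y'/Y''$ embeds in $Z$, and $Z$ is annihilated by a power of the augmentation ideal $\mathfrak b$ of $\hat\A$.

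Intersect $Y'/Y''$ with the finite chain of submodules $Z\mathfrak b^i$. The resulting factors are trivial subquotients of $Z$. By Lemma \ref{tame}, $\tau$ is locally unipotent on each of them, and hence on $Y'/Y''$. The image of $\mu$ contains $\beta+U_0$, so the proof is complete.
\end{proof}

\section{Proofs of Theorems \ref{ta}, \ref{tb} and \ref{tc}}

\begin{proof}[Proof of Theorem \ref{tb}]
Assume that every polynomial sequence of the form described in the theorem is constant. Choose $a$ and $b$ such that $C$ satisfies \eqref{law}. We prove in turn that the subgroups
$$C_1=\gamma_{b+1}(C)',\qquad C_2=\gamma_{b+1}(C),\qquad C_3=C$$
are marginal. So fix $\nu\in\{1,2,3\}$ and, if $\nu>1$, assume that $C_{\nu-1}$ is marginal. Let $g_1,\dots,g_k\in G$, $h\in C_\nu$ and $i\leq k$. It suffices to show that the sequence $w(g_1,\dots,g_ih^s,\dots,g_k)$ is polynomial.

Write $h=c(h_1,\dots,h_l)$ with $h_1,\dots,h_l\in C$. Here $c$ is a word in a free group $F_1$ on $y_1,\dots,y_l$. We can choose $c\in\gamma_{b+1}(F_1)'$ if $\nu=1$, and $c\in\gamma_{b+1}(F_1)$ if $\nu=2$.

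Let $F$ be free on $x_1,\dots,x_k,x',y_1,\dots,y_l$, and put $x=x_i$. Define $\eta_0\colon F\to G$ by $x_j\mapsto g_j$, $x'\mapsto g_i$ and $y_j\mapsto h_j$. Let $F_0$ be the preimage of $C$. We are now in the situation of Section 5, and $c$ belongs to $R$, $N$ or $F_0$ according as $\nu$ is $1$, $2$ or $3$.

Let $\mathcal H$ be the set of homomorphisms $F\to G$ congruent to $\eta_0$ modulo $C$. Let $\mathcal E$ be the monoid of endomorphisms of $F$ acting trivially on $F/F_0$. Evaluation gives an $\mathcal E$-equivariant homomorphism from $F$ to the group of functions $\mathcal H\to G$. Its kernel contains $\gamma_{a+1}(R)$. Let $U$ be the image of the subgroup generated by all $\varphi(w)$ with $\varphi\in\mathcal E$. The functions in $U$ take values in $w(G)$, so $U$ is torsion-free abelian.

If $C_1$ is marginal, then the endomorphisms congruent to the identity modulo $R$ act trivially on $U$. If $C_2$ is marginal, the same holds with $N$ in place of $R$. The series
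$$F\geq F_0\geq\gamma_2(F_0)\geq\dots\geq N\geq R\geq\gamma_2(R)\geq\dots\geq\gamma_{a+1}(R)$$
induces a finite $\mathcal E$-invariant filtration of $U\otimes\Q$. We claim that $\tau$ is locally unipotent on each factor of this filtration.

For the factors lying above $R$ when $\nu\leq2$, and for those lying above $N$ when $\nu=3$, the claim follows from Lemma \ref{transv}. That lemma also covers all the remaining factors when $\nu=1$.

A factor coming from $\gamma_n(R)/\gamma_{n+1}(R)$ is a subquotient of $((R/R')\otimes\Q)^{\otimes n}$. If $\nu=2$, we apply Proposition \ref{tensor} with $B=B_1=R$, using Lemma \ref{easy}. If $\nu=3$, we apply it with $B=R$ and $B_1=N$, using Proposition \ref{metab}. Finally, when $\nu=3$ the factor coming from $N/R=N/N'$ is covered by Propositions \ref{metab} and \ref{tensor} with $B=B_1=N$. This proves the claim.

Since $U$ is torsion-free, the image of $w$ in $U$ is annihilated by a power of $\tau-1$. Evaluating $\tau^s(w)$ at $\eta_0$, we conclude that $w(g_1,\dots,g_ih^s,\dots,g_k)$ is a polynomial sequence. The theorem follows.
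\end{proof}

\begin{proof}[Proof of Theorem \ref{ta}]
Let $G=CB$ be as in the statement, with $G_w$ finite. The centralizer of $w(G)$ has finite index in $G$, so $w(G)'$ is finite by Schur's theorem. Since $w(G)$ is finitely generated, its elements of finite order form a finite normal subgroup of $G$. Passing to the quotient, we may assume that $w(G)$ is torsion-free abelian.

As $G_w$ is finite, it contains no nonconstant polynomial sequence. By Theorem \ref{tb}, $C$ is marginal for $w$, and hence $G_w=B_w$. Now apply Theorem \ref{tb} to $B$, regarded as a normal subgroup of itself. We find that $B$ is marginal in $B$, so every $w$-value equals $w(1,\dots,1)=1$. The proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tc}]
We use the ultraproduct argument of Fern\'andez-Alcober and Morigi \cite{fm}. Suppose that groups $G_1,G_2,\dots$ satisfy \eqref{law}, that each has at most $m$ values of $w$, and that $|w(G_n)|>n$. A nonprincipal ultraproduct $G$ of these groups satisfies \eqref{law} and has at most $m$ values of $w$. By Theorem \ref{ta}, $w(G)$ has finite order, say $d$.

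The products of at most $d$ elements of $G_w\cup G_w^{-1}$ therefore form a subgroup of order $d$. This is a first-order statement, so it holds in $G_n$ for infinitely many $n$. For those $n$ we have $|w(G_n)|=d$, a contradiction.
\end{proof}

\end{document}
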